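\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbf N}
\renewcommand{\P}{\mathbf P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\1}{\mathbf 1}

\title{The geodesic frame of the stable carpets and gaskets\\ has dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
The geodesic frame of a metric space is the union of the interiors of all its geodesics. We show that for every $\alpha\in(1,2)$, the frame of the scaling limit of $\alpha$-stable planar maps has Hausdorff dimension $1$. We also show that these spaces contain no geodesic hub with three arms.
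\end{abstract}

\section{Introduction}

Random planar maps with heavy-tailed face degrees have a one-parameter family of scaling limits $(\cS,D,\Vol)$, indexed by $\alpha\in(1,2)$. Le Gall and Miermont \cite{LGM} obtained them along subsequences and showed that they have Hausdorff dimension $2\alpha$. Curien, Miermont and Riera \cite{CMR} proved convergence and constructed the limit, which is called the \textbf{stable carpet} if $\alpha\geq3/2$ and the \textbf{stable gasket} if $\alpha<3/2$. They also described the geodesics that end at a typical point. This paper is about all the geodesics of $\cS$, including those whose two endpoints are exceptional.

We say that points $x_1,\dots,x_k$, all different from $w$, are \textbf{aligned through} $w$ if
\[D(x_i,x_j)=D(x_i,w)+D(w,x_j)\qquad\text{for all }i\neq j.\]
The points $w$ for which this can happen with $k=2$ are the interior points of geodesics, and they form the \textbf{geodesic frame}. If it can happen with $k=3$, then $w$ is a \textbf{$3^+$-hub}. Our main result is that the frame is no larger, in dimension, than one geodesic.

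\begin{theorem}\label{frame}
For every $\alpha\in(1,2)$, almost surely, the geodesic frame of $(\cS,D)$ has Hausdorff dimension $1$.
\end{theorem}

For the Brownian sphere, this statement was conjectured by Angel, Kolesnik and Miermont \cite{AKM} and proved by Miller and Qian \cite{MQ}. They deduced it from the strong confluence of geodesics, which allows one to replace any geodesic by a geodesic between typical points. Strong confluence was extended to Liouville quantum gravity in \cite{BK}, and the frame of the planar Poisson roads metric was identified in \cite{BCK}, where hubs were introduced. To our knowledge, strong confluence is open for the stable carpets and gaskets, and no bound better than $2\alpha$ was known for the dimension of their frame. We neither use nor prove strong confluence here.

Our starting point is an idea of Mourichoux \cite{Mou}, who showed that the Brownian sphere has no $3^+$-hub. He cuts the space along geodesics to the root, and observes that a hub would force a geodesic through the apex of one of the resulting slices. This is impossible, because there are shortcuts around the apex at arbitrarily small scales. The argument deals with one point at a time, and it reaches all hubs through \cite{MQ}. We make it quantitative, with an exponent large enough for a union bound over the whole space. This gives Theorem \ref{frame}, and also the following result.

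\begin{theorem}\label{hub}
For every $\alpha\in(1,2)$, almost surely, $(\cS,D)$ has no $3^+$-hub.
\end{theorem}

The proof has three steps.
\begin{itemize}[label=\textbullet]
\item We move the root to within distance $\e$ of $w$, as is done for geodesic stars in \cite{Mie,MQ,LG}. If $k$ points are aligned through $w$, we then see $k$ slices that reach within $\e$ of the root and have no shortcut saving more than order $\e$. Each of them will cost $\e^\alpha$, so the configuration costs $\e^{k\alpha-1}$, to be compared with the volume $\e^{2\alpha}$ of a ball.
\item Using the Palm formula, we reduce the cost of such a slice to that of a slice coded by a single looptree.
\item We show that the latter has no shortcut with probability at most $\e^{\alpha-1-o(1)}$. Two slices without shortcuts can be glued so that a geodesic between typical points passes near the root, and one geodesic only visits about $1/\e$ balls of radius $\e$. This way of getting an exponent by counting is modelled on the five-arm estimate in percolation \cite{KSZ}. A Gaussian perturbation of the labels takes care of near-ties.
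\end{itemize}

Section 2 recalls the construction of $\cS$ and collects some estimates. Theorem \ref{frame} is proved in Section 3, and Theorem \ref{hub} in Section 4.

\section{Preliminaries}

Throughout, $\alpha\in(1,2)$ is fixed, and $c,C$ are positive constants that may change from line to line. A family of events indexed by $\e$ is \emph{negligible} if its measure is $O(\e^M)$ for every $M$.

\subsection{Labelled looptrees}

We refer to \cite{CK,LGM,CMR} for this material. Consider the stable L\'evy process with no negative jumps and Laplace exponent $\lambda^\alpha$. Let $\N$ be its excursion measure above the infimum, with minus the infimum as local time. Under $\N$, we write $X$ for the excursion, $\sigma$ for its duration and $\Delta_s$ for its jumps. We have $\N(\sigma>t)=Ct^{-1/\alpha}$.

A time $s\le t$ is an \emph{ancestor} of $t$, written $s\preceq t$, if $x_{s,t}:=\inf_{[s,t]}X-X_{s-}\geq0$. The ancestors of $t$ form a closed set that contains $0$ and $t$. The looptree has a loop of length $\Delta_s$ for each jump, and a descendant $t$ of $s$ is attached to this loop at position $x_{s,t}$. It is the quotient of $[0,\sigma]$ by a pseudo-distance $d$, which satisfies
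\begin{equation}\label{loopdist}
d(p,t)=\sum_{p\preceq s\preceq t}\min(x_{s,t},\Delta_s-x_{s,t})\qquad\text{if }p\preceq t.
\end{equation}
Every ancestor $p<t$ starts an interval $[p,p']\ni t$ with $d(p,p')=0$. Such an interval codes a sub-looptree attached by a single point: if a time inside it is at $d$-distance zero from a time outside it, then both are at $d$-distance zero from $p$.

Given $X$, let $B_s$ be independent standard Brownian bridges of durations $\Delta_s$. The \emph{label process} is the continuous version of $Z_t=\sum_{s\preceq t}B_s(x_{s,t})$. Given $X$, it is Gaussian, and $R(s,t)=\mathrm{Var}(Z_s-Z_t\mid X)$ is the resistance pseudo-distance of the looptree, which satisfies $d/2\le R\le d$ (see \cite{Arc}). We set $m=\min Z$ and $H=Z_0-m$. The measure $\N_h$ is obtained from $\N$ by adding $h$ to all labels. By \cite{CMR},
\begin{equation}\label{inf}
\N_h(m<0)=c_\alpha h^{-2}\quad\text{for }h>0,\qquad\text{where }c_\alpha=\alpha(\alpha-1)/2.
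\end{equation}

Multiplying labels by $\lambda$, lengths by $\lambda^2$ and times by $\lambda^{2\alpha}$ multiplies $\N$ by a constant. The \emph{normalized looptree} is obtained by rescaling and shifting the labels so that $Z_0=1$ and $m=0$. By scaling, it is independent of $H$. We denote its law by $\P$.

\subsection{The stable carpets and gaskets}

View $[0,\sigma]$ as a circle. A \emph{chain} is a finite sequence of times in which each step, from $s$ to $t$, is of one of two kinds:
\begin{itemize}[label=\textbullet]
\item a \emph{jump}, allowed if $d(s,t)=0$, which has length $0$;
\item a \emph{slide} along an arc $A$ with endpoints $s$ and $t$, which has length $Z_s+Z_t-2\min_AZ$.
\end{itemize}
The \emph{level} of a chain is the minimum of $Z$ over its times and arcs. A chain from $s$ to $t$ with level $y$ has length at least $Z_s+Z_t-2y$.

Let $D(s,t)$ be the infimum of the lengths of chains from $s$ to $t$. Then $\cS=[0,\sigma]/\{D=0\}$, and $\Vol$ is the image of Lebesgue measure under the projection $\Pi$. Labels pass to the quotient, and the \emph{root} $\rho_*$ is the point with label $m$. We write $\cB(x,r)$ for closed balls. The space of the introduction is defined under $\N(\cdot\mid\sigma=1)$. By scaling, it suffices to prove the theorems $\N$-a.e.\ on $\{1\le\sigma\le2\}$.

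We use the following facts from \cite{CMR} (see also \cite{CK,LGM} for (b) and (c)).
\begin{enumerate}[label=(\alph*)]
\item The space $\cS$ is compact and geodesic, and $D(\Pi(t),\rho_*)=Z_t-m$.
\item Given $\sigma$, the law of $(\cS,D,\Vol,\rho_*)$ is unchanged if $\rho_*$ is replaced by a point sampled from $\Vol/\sigma$. The law of $d$ and of the increments of $Z$ is invariant under cyclic shifts of time.
\item Under $\N(\cdot\mid\sigma=1)$, for $\theta<1/\alpha$, the variable $\sup_{s\ne t}d(s,t)/|s-t|^\theta$ has moments of all orders. By Gaussian chaining, so has $\sup|Z_s-Z_t|/d(s,t)^\theta$ for $\theta<1/2$.
\item We have $D(s,t)=0$ if and only if $s$ and $t$ are joined by a single step of length $0$. If $d(s,t)=0$ for some $t\neq s$, then $s$ is not a one-sided local minimum of $Z$.
\end{enumerate}
Fact (d) is only needed in Section 4. We also need the usual cactus bound.

\begin{lemma}\label{cactus}
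If $\Pi(0)$ and $\Pi(t)$ belong to a connected set on which all labels are at least $y$, then every ancestor of $t$ has label at least $y$.
\end{lemma}
\begin{proof}
Let $p<t$ be an ancestor, and let $[p,p']$ be as above. The connected set meets the intersection of the closed sets $\Pi([p,p'])$ and $\Pi([0,p]\cup[p',\sigma])$. A chain from the first set of times to the second has level at most $Z_p$. Hence every point of the intersection has label at most $Z_p$.
\end{proof}

\subsection{Slices}

For an interval $I=[s,t]$, define $D_I$ like $D$, using only chains whose times and arcs lie in $I$. This is the distance in the \emph{slice} coded by $I$. The \emph{pass} of $I$ is
\[g(I)=\tfrac12\big(Z_s+Z_t-D_I(s,t)\big)\ \geq\ \min_IZ.\]
Equality holds when the route through the apex of the slice is a shortest route from $s$ to $t$. In general, the best shortcut saves $2(g(I)-\min_IZ)$.

Let $I(y)$ be the interval between the first and the last time in $I$ at which $Z=y$. We write $I_y$ when $I=[0,\sigma]$. A chain across $I(y)$ can be extended by one slide at each end, which gives
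\begin{equation}\label{mono}
g(I(y'))\le g(I(y))\le g(I)\qquad\text{if }\min_IZ\le y'\le y\le Z_s\wedge Z_t.
\end{equation}
For $a>0$ and $0<\eta\le1$, set
\[q(a,\eta)=\P\big(g(I_\eta)\le a\big).\]
This is nondecreasing in $a$ and nonincreasing in $\eta$.

\subsection{The Markov property}\label{markov}

Let $\cF_t$ be generated by $X$ on $[0,t]$ and by the parts of the bridges explored before time $t$. Let $T>0$ be a stopping time with countably many values. On $\{T<\sigma\}$, let $\P^T$ be the conditional law given $\cF_T$. The Markov properties of $X$ and of the bridges describe it as follows (see \cite{CMR}).
\begin{itemize}[label=\textbullet]
\item Index the excursions of $X$ above its running infimum after $T$ by their starting height $\ell\in[0,X_T]$. With labels taken relative to their roots, they form a Poisson measure of intensity $d\ell\otimes\N$. We call them the \emph{grafted looptrees}.
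\item The looptree grafted at $\ell$ has root label $\beta(\ell)$, where $\beta$ is continuous and independent of this Poisson measure. On the intervals $[X_{s-},X_{s-}+x_{s,T}]$, $s\preceq T$, the process $\beta$ consists of independent Brownian bridges. These intervals cover $[0,X_T]$ up to a null set. Outside their interiors, the values of $\beta$ are labels of ancestors of $T$.
\item The values of $Z$ after $T$ are those of $\beta$ and the labels of the grafted looptrees.
\end{itemize}
Let $\Pos$ be the event that $Z\geq0$ on $[T,\sigma]$. By \eqref{inf},
\begin{equation}\label{kill}
\P^T(\Pos\mid\beta)=\1_{\{\beta>0\}}e^{-c_\alpha K},\qquad K=\int_0^{X_T}\beta(\ell)^{-2}d\ell.
\end{equation}

\begin{lemma}\label{dip}
Suppose that all ancestors of $T$ have label at least $b>0$. Then, for $0<r\le b$,
\[\P^T(\min\beta\le r\mid\Pos)\le C\big(1-\log\P^T(\Pos)\big)(r/b)^\alpha.\]
\end{lemma}
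\begin{proof}
We may assume that $r\le b/2$. By \eqref{kill} and the absolute continuity relations between Bessel processes \cite[Chapter XI]{RY}, conditioning on $\Pos$ turns the bridges of $\beta$ into independent Bessel bridges of dimension $2\alpha+1$. A bridge from $x$ to $x'$ of duration $\lambda$ contributes to $\P^T(\Pos)$ the factor
\[\pi(z)=\sqrt{2\pi z}\,e^{-z}\,\mathrm I_{\alpha-1/2}(z)<1,\qquad z=xx'/\lambda,\]
where $\mathrm I$ is the modified Bessel function. We have $\pi(z)\asymp1\wedge z^\alpha$ and $1-\pi(z)\asymp1\wedge z^{-1}$.

Let $p$ be the probability that this Bessel bridge hits $r$. The Brownian bridge does so with probability at most $e^{-z/2}$, so $p\le Ce^{-z/2}$. We also have $p\le C(r/b)^{2\alpha-1}$. Indeed, by monotonicity in the endpoints we may take $x=x'=b$. The Bessel transition density with respect to the speed measure satisfies
\[k_t(x,x')\asymp t^{-1/2}(t\vee xx')^{-\alpha}e^{-(x-x')^2/2t},\]
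so that $k_{\lambda/2}(\cdot,b)\le Ck_\lambda(b,b)$. Each half of the bridge therefore has a bounded density with respect to the Bessel process started at $b$, which hits $r$ with probability $(r/b)^{2\alpha-1}$.

Since $\alpha<2\alpha-1$, a geometric mean of the two bounds gives
\[p\le C(r/b)^\alpha e^{-cz}\le C(r/b)^\alpha(-\log\pi(z)).\]
It remains to sum over the bridges.
\end{proof}

For $\kappa>0$, let $\Reg(\e,\kappa)$ be the event that for all $r\in[\e,1/\e]$ and all $s,t$:
\begin{enumerate}[label=(\roman*)]
\item if $|s-t|\le\e^\kappa r^{2\alpha}$, then $d(s,t)\le r^2$ and $|Z_s-Z_t|\le r$;
\item if $d(s,t)\le\e^\kappa r^2$, then $|Z_s-Z_t|\le r$;
\item $\Vol(\cB(\rho_*,r))\le\e^{-\kappa}r^{2\alpha}$.
\end{enumerate}

\begin{lemma}\label{reg}
For every $\kappa>0$, the complement of $\Reg(\e,\kappa)$ is negligible under $\N$.
\end{lemma}
\begin{proof}
Up to an arbitrarily high power of $\e$, we may assume that $\sigma$ and $|m|$ are bounded by a power of $1/\e$. Then (i) and (ii) follow from (c) by scaling.

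Volume bounds like (iii) are in \cite{CMR}; here is a proof of the form we need. It suffices to consider one $r$ and one $y\in r\mathbb Z$, on the event $m\in[y,y+r)$. Put $u=r^{2\alpha}$ and $v=\e^{-\kappa'}r$, with $\kappa'$ small. We may assume that $Z$ varies by at most $v/2$ on every interval of length $u$. Let $T_1<T_2<\cdots$ be the successive positive multiples of $u$ at which $Z\le y+v$, subject to $T_{j+1}\geq T_j+2v^{2\alpha}$.

Given $\cF_{T_j}$, with probability at least $c(r/v)^2=c\e^{2\kappa'}$, either $\sigma\le T_j+u$, or a grafted looptree with $H\geq3v$ and duration at most $v^{2\alpha}$ starts before $T_j+u$. In the second case, $m<y$. Outside a negligible event, there are thus at most $\e^{-3\kappa'}$ times $T_j$. Every time with label at most $m+r$ is within $3v^{2\alpha}$ of one of them, and (iii) follows.
\end{proof}

\section{Proof of Theorem \ref{frame}}

The three subsections below correspond to the three steps of the introduction.

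\subsection{Moving the root to an exceptional point}

Fix $\delta\in(0,1)$. Given $\e>0$ and $y\in\mathbb R$, call a deterministic time $T>0$ \emph{safe} if $T<\sigma$, if $X_T\le\sqrt{\log(1/\e)}$, and if all ancestors of $T$ have label at least $y+\delta$. For $0<T<T'\le\infty$, let $E_y(T,T')\in\cF_{T'}$ be the event that:
\begin{itemize}[label=\textbullet]
\item $T$ is safe, and so is $T'$ if it is finite;
\item with $I=[T,T'\wedge\sigma]$, we have $y\le\min_IZ\le g\big(I(y+\delta/2)\big)\le y+2\e$.
\end{itemize}
The next estimate is proved in Sections \ref{single} and \ref{short}.

\begin{proposition}\label{cost}
As $\e\to0$, we have $\N(E_y(T,T')\mid\cF_T)\le\e^{\alpha-o(1)}$, where the term $o(1)$ depends only on $\e,\alpha$ and $\delta$.
\end{proposition}

Let $A_k(\delta,\e)$ be the set of $w\in\cS$ for which there are points $x_1,\dots,x_k$, all in the same connected component of $\{x:D(w,x)\geq\delta\}$, such that
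\[D(x_i,x_j)\geq D(x_i,w)+D(w,x_j)-2\e\qquad\text{for all }i\neq j.\]

\begin{proposition}\label{root}
For $k\geq2$, we have $\N\big(1\le\sigma\le2,\ \rho_*\in A_k(2\delta,\e)\big)\le\e^{k\alpha-1-o(1)}$.
\end{proposition}
\begin{proof}
Let $\kappa>0$ be small and $u=\e^\kappa$. Write $x_i=\Pi(s_i)$. By invariance under cyclic shifts, at the cost of a factor $2/u$ we may assume that $0\le s_1\le u$ and $s_1<\dots<s_k$.

By Lemma \ref{reg}, we may assume that $|m|\le1/u$ and that $Z$ varies by at most $\delta/4$ on intervals of length $u$. We may also assume that $\sup X\le\sqrt{\log(1/\e)}$. Indeed, the L\'evy process descends by $x$ before time $2$ with probability at most $C\exp(-cx^{\alpha/(\alpha-1)})$, and $\alpha/(\alpha-1)>2$.

Let $y\in\e\mathbb Z$ satisfy $y\le m<y+\e$. Let $T_i$ be the first multiple of $u$ after $s_i$, and set $T_{k+1}=\infty$ and $s_{k+1}=s_1$. By (a),
\begin{equation}\label{align}
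D(s_i,s_{i+1})\geq Z_{s_i}+Z_{s_{i+1}}-2(m+\e).
\end{equation}
Hence $Z$ goes down to $m+\e$ on each of the $k$ arcs between consecutive $s_i$. In particular, $T_1<\dots<T_k<\sigma$.

The points $\Pi(0)$ and $\Pi(T_i)$ are within distance $\delta/2$ of $x_1$ and $x_i$. They are therefore connected through labels at least $m+3\delta/2$, and $T_i$ is safe by Lemma \ref{cactus}.

Let $I=[T_i,T_{i+1}\wedge\sigma]$. We can go from $s_i$ to $s_{i+1}$ by sliding to the start of $I(y+\delta/2)$, crossing this interval, and sliding to $s_{i+1}$. Comparing with \eqref{align} gives $g(I(y+\delta/2))\le m+\e$. Thus all the events $E_y(T_i,T_{i+1})$ occur.

For fixed $y$ and $T_1,\dots,T_k$, Proposition \ref{cost} bounds the measure of their intersection by $\N(\sigma>u)\,\e^{k\alpha-o(1)}$. There are at most $\e^{-1}Cu^{-k-1}$ choices of these parameters. Since $\kappa$ is arbitrary, the result follows.
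\end{proof}

\begin{proof}[Proof of Theorem \ref{frame}]
We work on $\{1\le\sigma\le2\}$. Fix $\kappa>0$, and let $\e$ run over the powers of $1/2$. By Proposition \ref{root}, (b) and the Borel--Cantelli lemma, a.e.\ we have $\Vol(A_k(2\delta,\e))\le\e^{k\alpha-1-\kappa}$ for all small $\e$. By (c), every ball of radius $\e$ has volume at least $\e^{2\alpha+\kappa}$ for small $\e$. If such a ball is centred in $A_k(3\delta,0)$, it is contained in $A_k(2\delta,\e)$. Hence, for small $\e$,
\begin{equation}\label{packing}
\text{there are at most }\e^{(k-2)\alpha-1-2\kappa}\text{ disjoint balls of radius $\e$ centred in }A_k(3\delta,0).
\end{equation}
Taking $k=2$, we see that $A_2(3\delta,0)$ has dimension at most $1$.

Now let $x_1,x_2$ be aligned through $w$. The components of $\cS\setminus\{w\}$ are open and path-connected. If $x_1$ and $x_2$ are in the same component, then $w\in A_2(3\delta,0)$ for some rational $\delta$. Otherwise, $w$ separates two points of a fixed countable dense set, and it lies on every geodesic between them. So the frame is covered by countably many sets of dimension at most $1$. It contains the interior of a geodesic, so its dimension is $1$.
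\end{proof}

\subsection{Isolating one looptree}\label{single}

We deduce Proposition \ref{cost} from the following estimate on a single slice.

\begin{theorem}\label{slice}
For every $\kappa>0$ there is $C$ such that $q(a,\eta)\le C\eta^{-C}a^{\alpha-1-\kappa}$ for all $a,\eta\in(0,1]$.
\end{theorem}

The factor $\eta^{-C}$ is too crude for our purpose, and we improve it along the way. Set $\Lambda=\log^2(1/\e)$ and
\[\Gamma(\e)=\sup\big\{\eta^{2-\alpha}(\eta/a)^{\alpha-1}q(a,\eta):\ 0<\eta\le1,\ \e\eta\le a\le\eta\big\}\ \in[1,\e^{1-\alpha}].\]

\begin{lemma}\label{wedge}
Let $T$ be as in Section \ref{markov}, and let $\e b\le a\le b$ with $\e$ small. Suppose that all ancestors of $T$ have label at least $b$. With $I=[T,\sigma]$, let $W$ be the event $\{0\le\min_IZ\le g(I(b))\le a\}$. Then
\[\P^T(W)\le C\Lambda^4\,\Gamma(\e)\,(a/b)^\alpha\,\P^T(\Pos)+e^{-c\Lambda}.\]
\end{lemma}
\begin{proof}
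We may assume that $\P^T(\Pos)\geq e^{-\Lambda}$. By \eqref{kill}, we may also discard the event $\{K>\Lambda\}$. Let $r=b\wedge\min\beta$. We claim that on $\{K\le\Lambda\}$,
\begin{equation}\label{givenbeta}
\P^T(W\mid\beta,\Pos)\le C\Lambda^{5/2}\,\Gamma(\e)\,\big(1\wedge(a/r)^\alpha\big).
\end{equation}
The lemma follows from this by summing over the dyadic scales of $r$ between $a$ and $b$. There are $O(\sqrt\Lambda)$ of them, and Lemma \ref{dip} bounds the contribution of each to the conditional expectation of $1\wedge(a/r)^\alpha$ by $C\Lambda(a/b)^\alpha$.

To prove \eqref{givenbeta}, we may assume that $r>8a$. Given $\beta$ and $\Pos$, the grafted looptrees form a Poisson measure with intensity $\1_{\{m\geq0\}}d\ell\,\N_{\beta(\ell)}$. On $W$, one of them, say $\tau$, has its minimum in $[0,a]$. Let $\eta_*\le r$ be the minimum of $r$ and of the labels of the other grafted looptrees. Choose $\eta=2^ja$, with $j\geq0$ minimal such that $\eta_*\le2\eta$. Then $\eta\le r$.

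If $j\geq1$, then $\eta<\eta_*$, so $I(\eta)$ is also the interval between the first and last visits of $\eta$ by $\tau$. Its pass is at most $a$, by \eqref{mono}. Suppose that $\tau$ has root label $h$. By \eqref{inf} and scaling, these conditions on $\tau$ have $\N_h$-measure at most
\[Cah^{-3}\,q\Big(\frac ah,\frac\eta{2h}\Big)\le C\,\Gamma(\e)\,a^\alpha\eta^{-1}h^{-1-\alpha}.\]
The last bound also holds if $j=0$, since the measure is then at most $Cah^{-3}$.

Next, the other looptrees give $\eta_*\le2\eta$ with probability at most $C\Lambda\eta/r$. This is trivial if $\eta\geq r/4$. Otherwise one of them must have its minimum in $[0,2\eta]$, and the expected number of those is at most $C\eta\int\beta^{-3}\le C\eta K/r$.

By the Palm formula, each value of $\eta$ contributes at most
\[C\,\frac{\Lambda\eta}r\,\Gamma(\e)\,\frac{a^\alpha}\eta\int_0^{X_T}\beta(\ell)^{-1-\alpha}d\ell\le C\Lambda^2\,\Gamma(\e)\,(a/r)^\alpha.\]
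There are $O(\sqrt\Lambda)$ values of $\eta$, which proves \eqref{givenbeta}.
\end{proof}

\begin{lemma}\label{gamma}
We have $\Gamma(\e)\le\e^{-o(1)}$.
\end{lemma}
\begin{proof}
Fix $\kappa>0$, let $C_0\ge1$ be the constant of Theorem \ref{slice}, and put $\kappa'=\kappa/C_0$. Consider a term of the supremum defining $\Gamma(\e)$. If $\eta\geq\e^{\kappa'}$, it is at most $C\e^{-3\kappa}$ by Theorem \ref{slice}. If $\eta\le\e^{(\alpha-1)/(2-\alpha)}$ or $a\geq\eta/8$, it is at most $C$. We now treat the remaining terms.

By \eqref{inf} and scaling, the event $G=\{0\le m\le a,\ g(I_\eta)\le2a\}$ satisfies $\N_1(G)\geq c\,a\,q(a,\eta)$. Let $T_n$ be the first multiple of $2^{-n}$ at which $Z\le2\eta$, and let $G_n$ be the event that $T_n<\sigma$ and $Z>\eta$ on $[0,T_n]$. On $G$, the event $G_n$ holds for all large $n$. Moreover, $\N_1(G_n)\le C$, and
\[\N_1(G_n,\ Z\geq0\text{ after }T_n)\le\N_1(0\le m\le2\eta)\le C\eta.\]
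Lemma \ref{wedge} at time $T_n$ and Fatou's lemma give $\N_1(G)\le C\Lambda^4\Gamma(\e)(a/\eta)^\alpha\eta+Ce^{-c\Lambda}$. As $a$ is at least a fixed power of $\e$, our term is at most $C\eta^{2-\alpha}\Lambda^4\Gamma(\e)+C$. Altogether,
\[\Gamma(\e)\le C\e^{-3\kappa}+C\e^{\kappa'(2-\alpha)}\Lambda^4\,\Gamma(\e).\]
For small $\e$, the last term is at most $\Gamma(\e)/2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cost}]
Shift the labels so that $y=0$. Suppose that $T'$ is finite and safe. Given $\cF_{T'}$, the bridges of $\beta$ all stay above $3\delta/4$ with probability at least $\exp(-C_\delta X_{T'})$. The same bound then holds for the probability that all grafted looptrees stay above $\delta/2$. So $Z>\delta/2$ after $T'$ with conditional probability at least $\e^{o(1)}$.

Together with $E_0(T,T')$, this implies the event $W$ of Lemma \ref{wedge} at time $T$, with $a=2\e$ and $b=\delta/2$. If $T'=\infty$, then $E_0(T,T')$ implies $W$ directly. We conclude by Lemmas \ref{wedge} and \ref{gamma}.
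\end{proof}

\subsection{Shortcuts in the stable slice}\label{short}

It remains to prove Theorem \ref{slice}. Call the normalized looptree \emph{$(b,\eta)$-tight} if the chains in $I_\eta$ that join its two endpoints and have level greater than $b$ have lengths whose infimum is strictly larger than $2\eta$. In words, the route through the apex beats all routes that stay away from it. Let $q'(b,\eta)$ be the probability of this event under $\P$.

\begin{lemma}\label{tight}
For every $\kappa>0$ there is $C$ such that $q'(b,\eta)\le C\eta^{-C}b^{\alpha-1-\kappa}$ for all $b,\eta\in(0,1]$.
\end{lemma}
\begin{proof}
We bound $q'(b,2\eta)$, where $\eta\le1/2$, and we may assume that $b\le\eta/100$. By scaling, we can fix $t_0,\ell_0>0$ such that, with $\beta$ taken at time $t_0$, the event
\[G=\{\sigma>t_0,\ |Z|\le1\text{ on }[0,t_0],\ |\beta|\le1,\ \ell_0\le X_{t_0}\le2\ell_0\}\]
has positive $\N$-measure.

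\smallskip\noindent\emph{Step 1: counting.}
Let $F(w,x,x')$ be the indicator of the following conditions:
\begin{itemize}[label=\textbullet]
\item $x,x'\in\cB(w,1)$, and $\Vol(\cB(w,r))\le b^{-\kappa}r^{2\alpha}$ for $r=3$ and $r=16b$;
\item every geodesic from $x$ to $x'$ meets $\cB(w,7b)$.
\end{itemize}
Given $x$ and $x'$, cover one geodesic between them by $C/b$ balls of radius $b$. This shows that $\int F\,\Vol(dw)\le Cb^{2\alpha-1-\kappa}$. Given $x$, the points $x'$ for which this integral is nonzero lie in a ball of radius $3$ and of volume at most $Cb^{-\kappa}$. By (b), we get
\begin{equation}\label{count}
\N\Big(\1_{\{\sigma>t_0\}}\iint F(\rho_*,x,x')\,\Vol(dx)\Vol(dx')\Big)\le Cb^{2\alpha-1-2\kappa}.
\end{equation}

\noindent\emph{Step 2: a configuration with two tight slices.}
Cut $[0,X_{t_0}]$ into four equal parts, numbered in the order of exploration. For $y\in b\mathbb Z\cap[-3,-2]$, let $G_y\subset G$ be the following event. In part $i$, exactly one grafted looptree reaches the label $y+\eta$; we write $J_i$ for its time interval and $m_i$ for its minimum. Moreover:
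\begin{itemize}[label=\textbullet]
\item for $i=2,4$, we have $m_i\in[y,y+b)$, and the normalized looptree is $(b,2\eta)$-tight;
\item for $i=1,3$, we have $m_i\in[y+\eta/8,y+\eta/4]$, and the set $V_i$ of times in $J_i$ with label at most $y+\eta/3$ has measure at least $c\eta^{3\alpha}$.
\end{itemize}
For small $c$, the condition on $V_i$ has conditional probability at least $1/2$, by H\"older continuity. The events $G_y$ are disjoint, and the Poisson description gives
\begin{equation}\label{config}
\N(G_y)\geq c\,\eta^2\,b^2\,q'(b,2\eta)^2.
\end{equation}

\noindent\emph{Step 3: on $G_y$, every geodesic from $\Pi(V_1)$ to $\Pi(V_3)$ meets $\cB(\rho_*,7b)$.}
Shift the labels so that $y=0$, and let $s_1\in V_1$ and $s_3\in V_3$. Sliding along either arc between them gives
\begin{equation}\label{apex}
D(s_1,s_3)\le Z_{s_1}+Z_{s_3}-2\max(m_2,m_4).
\end{equation}
Suppose that some geodesic has all its labels above $7b$. Cut it into pieces of length at most $b$, and approximate each piece by a chain. We obtain chains from $s_1$ to $s_3$ of level greater than $5b$, with lengths tending to $D(s_1,s_3)$. As $D(s_1,s_3)\le2\eta/3$, we may assume that all their times have label less than $\eta$. In particular, each jump stays within one of the $J_i$. Also, no slide covers a time at which $m_2$ or $m_4$ is attained.

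Call $t\in J_i$ a \emph{left time} if $Z_t$ is the minimum of $Z$ on the part of $J_i$ before $t$, and define \emph{right times} symmetrically. A slide that enters $J_2$ or $J_4$ through its left end can be split at a left time without changing its length, and similarly on the right. We make all these splittings.

The complement of $J_2\cup J_4$ in the circle consists of two arcs, $O_1\supset J_1$ and $O_3\supset J_3$. Let $\Sigma_1$ consist of $O_1$, the left times of $J_2$ and the right times of $J_4$. Let $\Sigma_3$ consist of $O_3$, the right times of $J_2$ and the left times of $J_4$. Each step now lies inside $J_2$, or lies inside $J_4$, or has both ends in $\Sigma_1$, or has both ends in $\Sigma_3$. So the part of the chain between its last visit to $\Sigma_1$ and its next visit to $\Sigma_3$ crosses one of the two looptrees. Say that it goes inside $J_2$ from a left time $t$ to a right time $t'$; the other case is symmetric.

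The looptree $J_2$ has $H\in[1/2,4]$, so that $m_2+2\eta H\geq\eta$ and $m_2+bH\le5b$. Extend this part of the chain by one slide at each end, up to the label $m_2+2\eta H$. Tightness shows that the part has length at least $Z_t+Z_{t'}-2m_2+\zeta$, where $\zeta>0$ does not depend on the chain. The whole chain thus has length at least $Z_{s_1}+Z_{s_3}-2m_2+\zeta$. This contradicts \eqref{apex}.

\smallskip
On $G_y\cap\Reg(b,\kappa)$, the double integral in \eqref{count} is therefore at least $c\eta^{6\alpha}$. Summing \eqref{config} over $y$ and using Lemma \ref{reg}, we get $b\,q'(b,2\eta)^2\le C\eta^{-C}b^{2\alpha-1-2\kappa}$, as required.
\end{proof}

A slice with a low pass need not be tight, since a route far from the apex could be almost as short as the route through it. To exclude such near-ties, we shift the labels near the apex by a Gaussian variable.

\begin{lemma}\label{shift}
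Condition on $X$, and let $\lambda>0$ and $t$ satisfy $d(0,t)>4\lambda$. There are an interval $S$ and a function $\varphi$ with $|\varphi|\le1$, both determined by $X$, such that:
\begin{itemize}[label=\textbullet]
\item $Z=Z'+\xi\varphi$, where $\xi$ is a centred Gaussian variable independent of $Z'$, with variance in $[\lambda/2,4\lambda]$;
\item $\varphi=0$ outside $S$, and $\varphi(s)\geq1/2$ whenever $d(s,t)\le\lambda/4$;
\item both endpoints of $S$ are within $d$-distance $4\lambda$ of $t$, and a chain that starts outside $S$ and meets $S$ has level at most the larger of their two labels.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that some ancestor $p$ of $t$ has $d(p,t)\in[\lambda,4\lambda]$. Take $S=[p,p']$, $\xi=Z_t-Z_p$ and $\varphi(s)=\mathrm{Cov}(Z_s,\xi)/R(p,t)$. Labels outside $S$ are independent of $\xi$. The triangle inequality for $R$ gives $|\varphi|\le1$ and $\varphi(s)\geq1-R(s,t)/R(p,t)$.

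Otherwise, by \eqref{loopdist}, one loop $p\preceq t$ covers the gap. That is, the position $x=x_{p,t}$ is within distance $\lambda$ of $t$, and $\min(x,\Delta_p-x)>3\lambda$. Take
\[\xi=B_p(x)-\tfrac12\big(B_p(x-\lambda)+B_p(x+\lambda)\big),\]
which has variance $\lambda/2$. Let $S$ be the set of descendants $s$ of $p$ with $|x_{p,s}-x|\le\lambda$, and let $\varphi(s)=1-|x_{p,s}-x|/\lambda$ on $S$. Independence follows from L\'evy's construction of the bridge.

In both cases, a chain can enter $S$ only by sliding over an endpoint or by jumping from a time at $d$-distance zero from an endpoint.
\end{proof}

\begin{lemma}\label{ties}
Fix $\kappa_0\in(0,1)$ and $\kappa>0$, and put $b=a^{1-\kappa_0}$. If $b\le\eta/8$, then
\[q(a,\eta)\le q'(b,\eta/4)+C\eta^{-1}a^{-\kappa}\,\frac ab\,q(6b,\eta/12)+C\eta^{-1}a^{10}.\]
\end{lemma}
\begin{proof}
We may assume that $a$ is small. Work under $\N$. Let $A$ be the event that $H\in[1,2]$, and that the normalized looptree satisfies $g(I_\eta)\le a$ but is not $(b,\eta/4)$-tight. Then $q(a,\eta)\le q'(b,\eta/4)+C\N(A)$.

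Let $\kappa'>0$ be very small and write $\Reg=\Reg(a,\kappa')$. Up to an error $O(a^{10})$, we may restrict to $\Reg$ and to $\{\sigma\le a^{-20}\}$. Put $\lambda=a^{\kappa'}b^2/20$ and $u=a^{\kappa'}(\lambda/4)^\alpha$. For each $t\in u\mathbb Z\cap[0,\sigma]$ with $d(0,t)>4\lambda$, let $S_t,\varphi_t,\xi_t,Z'_t$ be given by Lemma \ref{shift}. Outside a negligible event, all the $|\xi_t|$ are at most $b$.

On $A$, choose $y\in(\eta/2)\mathbb Z$ with $m+\eta/2\le y\le m+\eta$, and choose $t$ within $u$ of a time at which $Z=m$. On $\Reg$, we have $d(0,t)>4\lambda$, and the endpoints of $S_t$ have labels at most $m+b/2$. So $S_t$ lies inside $I_y$, and the endpoints of $I_y$ can be read from the labels outside $S_t$. Let $D_t$ be the infimum of the lengths of chains in $I_y$ that join these endpoints and do not meet $S_t$. It is a function of $(X,Z'_t)$, and
\begin{equation}\label{tie}
2(y-m)-4a\le D_t\le2(y-m).
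\end{equation}
The first inequality holds because $g(I_y)\le m+2a$ by \eqref{mono}. The second holds because the looptree is not tight, and chains of level greater than $m+b$ do not meet $S_t$.

For fixed $y$ and $t$, let $A_{y,t}$ be the event that all of the above occurs with these choices. Condition on $(X,Z'_t)$. On $A_{y,t}$, we have $m=\min_{|s-t|\le u}Z_s$, and this minimum increases with $\xi_t$ at rate at least $1/2$. By \eqref{tie}, the values of $\xi_t$ for which $A_{y,t}$ occurs lie in an interval of length $4a$. Let $\widetilde A_{y,t}$ be the event that there is at least one such value. It depends only on $(X,Z'_t)$, so
\begin{equation}\label{anti}
\N(A_{y,t})\le\frac{Ca}{\sqrt\lambda}\,\N\big(\widetilde A_{y,t},\ |\xi_t|\le b\big).
\end{equation}

On the event on the right, $Z$ is uniformly within $2b$ of a label process that realizes $A_{y,t}$ and agrees with $Z$ outside $S_t$. Let $m^0$ be the minimum of that process. A chain across $I_y$ either avoids $S_t$, and has length at least $2(y-m^0)-4a$, or has level at most $m^0+b$. Hence $g(I_y)\le m^0+b\le m+3b$. We also have $y\geq m+\eta/4$, $H\in[1/2,3]$ and $Z_t\le m+5b$. By \eqref{mono}, the normalized looptree satisfies $g(I_{\eta/12})\le6b$.

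On $\Reg$, the number of $t\in u\mathbb Z$ with $Z_t\le m+5b$ is at most $C\,\Vol(\cB(\rho_*,6b))/u\le Ca^{-(2+\alpha)\kappa'}$. Outside $\Reg$, which is negligible, it is at most $1+a^{-20}/u$. We now sum \eqref{anti} over $t$ and over the $O(1/\eta)$ values of $y$, and take $\kappa'$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
Call $\theta\geq0$ admissible if $q(a,\eta)\le C\eta^{-C}a^\theta$ for some $C$ and all $a,\eta\in(0,1]$. Clearly $0$ is admissible. Fix $\kappa_0\in(0,1)$. When $a^{1-\kappa_0}>\eta/8$, a bound of this form is trivial. So, by Lemmas \ref{tight} and \ref{ties}, if $\theta<1$ is admissible, then so is every nonnegative number smaller than
\[\min\big((1-\kappa_0)(\alpha-1),\ \kappa_0+(1-\kappa_0)\theta\big).\]
The iterates of $\theta\mapsto\kappa_0+(1-\kappa_0)\theta$ converge to $1>\alpha-1$. After finitely many steps, every exponent below $(1-\kappa_0)(\alpha-1)$ is admissible. Since $\kappa_0$ is arbitrary, the theorem follows.
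\end{proof}

\section{Proof of Theorem \ref{hub}}

For hubs whose arms can be joined away from the hub, the theorem follows from Section 3. The remaining hubs are cut points. We treat them as in \cite{Mou}, by exhibiting a slice in which a geodesic passes through the apex.

\begin{proof}[Proof of Theorem \ref{hub}]
Take $k=3$ and $2\kappa<\alpha-1$ in \eqref{packing}. The bound is then less than $1$, so $A_3(3\delta,0)$ is a.e.\ empty for all rational $\delta$. Hence, if $x_1,x_2,x_3$ are aligned through $w$, they are not all in the same component of $\cS\setminus\{w\}$. Some component then contains exactly one of them, say $x_3$.

Suppose that this happens with positive measure. The component is open, so it has positive volume. By (b), with positive measure it also contains $\rho_*$. Then $w$ lies on every geodesic from $x_1$ or $x_2$ to $\rho_*$. Write $x_i=\Pi(s_i)$, and let $z>m$ be the label of $w$. We have $Z_{s_1},Z_{s_2}>z$ and
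\begin{equation}\label{exact}
D(s_1,s_2)=Z_{s_1}+Z_{s_2}-2z.
\end{equation}
Fix a time at which $Z=m$, and let $I$ be the arc between $s_1$ and $s_2$ that does not contain it. By invariance under cyclic shifts, we may assume that $I=[s_1,s_2]$ and that $Z>z$ on $[0,s_1]$. By \eqref{exact}, we have $\min_IZ\le g(I)\le z$.

Write $I(z)=[t,t']$. The points $\Pi(t)$ and $\Pi(t')$ have label $z$, and they lie on geodesics from $x_1$ and from $x_2$ to $\rho_*$. So both are equal to $w$. If $t\ne t'$, then $d(t,t')>0$ by (d), because $t$ is a one-sided local minimum of $Z$. By (d) again, $t$ and $t'$ are joined by a slide of length zero. This slide must run along $[t,t']$, since the other arc reaches the label $m$. In all cases, we conclude that
\[\min_IZ=g(I)=z.\]

Choose rationals $T$ slightly larger than $s_1$ and $T'$ slightly smaller than $s_2$, so that $Z>z$ on $[0,T]$ and on $[T',s_2]$. We have $Z\geq z$ on $[0,T']$. By (d), no ancestor of $T$ or $T'$ has label $z$, since it would be a local minimum. The ancestors form a closed set, so their labels are at least $z+\delta$ for some rational $\delta>0$. We may take $\delta$ small enough that $|z|\le1/\delta$ and that $Z\geq z+\delta$ on $[0,T]\cup[T',s_2]$. By \eqref{mono}, the event $E_y(T,T')$ then occurs for all small $\e$, with $y=\e\lfloor z/\e\rfloor$.

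On the other hand, for fixed $T,T'$ and $\delta$, Proposition \ref{cost} gives
\[\sum_{y\in\e\mathbb Z,\ |y|\le2/\delta}\N\big(E_y(T,T')\big)\le\N(\sigma>T)\,\e^{\alpha-1-o(1)}\underset{\e\to0}{\longrightarrow}0.\]
There are countably many choices of $(T,T',\delta)$, so this is a contradiction.
\end{proof}

\end{document}
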